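\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}[1][Proof]{\medskip\par\noindent{\bf #1:\,}}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator*{\avg}{avg}
\allowdisplaybreaks

\begin{document}

\title{Cache-Aided Private Information Retrieval with Unknown and Coded Prefetching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user privately retrieves one of $K$ messages from $N$ replicated databases, any $T$ of which may collude. The user has a cache, unknown to the databases, whose size is a fraction $r$ of the library. For uncoded caches and $T=1$, Wei, Banawan and Ulukus bounded the optimal download cost to within $\frac16$. We allow coded caches and obtain two results. First, let the cache hold an arbitrary, possibly nonlinear, function of each message, and let the answers be arbitrary. For $0<r\le \frac{T}{N+T}$, the optimal cost tends to $\frac{N(1-r)^2}{N-T+Tr}$ as $K\to\infty$. For finite $K$ we determine it within a factor $1+\frac{T}{K(N-T)}$, and exactly if $K\le4$ or $T=N$. Second, for linear schemes we determine the exact tradeoff for all $K$, $N$, $T$ and $r$, with and without coding across messages. Coding across messages brings the cost within $\frac{T}{KN}$ of the non-private cost $1-r$ once $r\ge\frac{T}{KN}$.
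\end{abstract}

\section{Introduction}

In private information retrieval (PIR) \cite{Chor}, a user downloads one of $K$ messages from $N$ databases while hiding its index. For long messages, Sun and Jafar \cite{SJ} showed that the least download per desired bit is $\sum_{i<K}N^{-i}$. If any $T$ databases may collude, $N$ is replaced by $N/T$ \cite{SJT}.

A cache lowers this cost by an amount that depends on what the databases know. Tandon \cite{Tandon} allowed any function of the messages in the cache, and proved that memory-sharing is optimal when the databases know that function. Hidden side information is more useful. Kadhe et al.\ \cite{Kadhe} studied a user who holds some whole messages. Wei, Banawan and Ulukus \cite{WBU}, whose work is our starting point, studied a user who holds a hidden uncoded fraction $r$ of every message. Their inner and outer bounds agree for $K=3$ and near the two ends of the range of $r$. The gap between them reaches $\frac16$ for $N=2$ and $K\to\infty$. A partially known cache is treated in \cite{WBU2}.

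The restriction to uncoded caches is costly: Seo et al.\ \cite{Seo} lowered the achievable cost by prefetching random linear combinations. A hidden cache acts as one more database, queried in advance, as in offline/online PIR \cite{CK}. This links the problem to PIR with asymmetric traffic, where Banawan and Ulukus \cite{BU} gave bounds for $T=1$ that meet when $K\le3$.

In this work we drop the uncoded assumption and allow collusion. Our first converse covers caches that encode each message separately by any function, with arbitrary answers. It contains the inner bound of \cite{WBU} as a special case and is tight as $K\to\infty$. The proof uses conditionally independent copies, a device of Zhang and Yeung \cite{ZY}, to define an iterative decoder whose progress can be compared across databases. Our second converse covers all linear schemes, including those that code across messages, and is tight for all parameters. It uses minimal polynomial bases in the sense of Forney \cite{Forney}, and a count of the zeros of a determinant similar to that in \cite{GK}.

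\section{System Model}

Let $K\ge2$, $1\le T\le N$ and $\rho=N/T$. Every database stores the messages $W_1,\dots,W_K$, which are independent and uniform on $\mathbb F_2^L$. The user has a finite-valued private random variable $R$, independent of the messages and of the desired index $\theta\in[K]$. Before $\theta$ is chosen, the user stores a function $Z$ of $(R,W_{1:K})$ with
\begin{align}
H(Z|R)\le KrL .
\end{align}

If $\theta=k$, database $n$ receives a query $Q_n^{[k]}$, which is a function of $R$. It returns $A_n^{[k]}$, a fixed function of $(Q_n^{[k]},W_{1:K})$. \emph{Privacy} requires that the law of $Q_\cT^{[k]}$ not depend on $k$, for every $\cT\subseteq[N]$ of size $T$. \emph{Reliability} requires
\begin{align}\label{rel}
H(W_k|Z,A_{1:N}^{[k]},R)=o(L),\qquad k\in[K].
\end{align}
The normalized download cost is $D=\frac1L\max_k\sum_nH(A_n^{[k]}|Q_n^{[k]})$. Our schemes are charged for the full length of their answers, so the results also hold for the cost defined in \cite{WBU}.

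A scheme is \emph{separate} if $Z=(Z_1,\dots,Z_K)$, where $Z_k$ is a function of $(R,W_k)$ with $H(Z_k|R)\le rL$. Uncoded prefetching is a special case. A scheme is \emph{linear} if, for each value of $R$, the cache and the answers are $\mathbb F_2$-linear in the messages. We write $D^*(r)$ for the infimum of the limiting costs of schemes as $L\to\infty$. The same infimum over the restricted classes is denoted by $D^*_\sep(r)$, $D^*_{\rm lin}(r)$ and $D^*_{\rm sep,lin}(r)$.

\section{Main Results and Discussions}

We describe a corner point by nonnegative sequences $x_1,\dots,x_K$ and $y_1,\dots,y_K$. They count sums of $j$ messages in the answers and in the cache, and they determine the point $(r,D)$ with
\begin{align}\label{point}
r=\frac1{K\ell}\sum_j\binom Kjy_j,\quad D=\frac\rho\ell\sum_j\binom Kjx_j,\quad
\ell=\sum_j\binom{K-1}{j-1}(\rho x_j+y_j).
\end{align}
Put $\mu_j=\binom{K-2}{j-1}$, with $\mu_0=0$, and read $0^0=1$. There are three families.
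\begin{itemize}
\item $\sS_s$, for $0\le s\le K-1$, has $y_1=\mu_s$ and $x_j=(\rho-1)^{j-s-1}$ for $j\ge s+1$. Its other entries are zero.
\item $\sH_s$, for $1\le s\le K-1$, has $y_1=\mu_s$ and $x_{s+1}=1$. Its other entries with $j\le s+1$ are zero.
\item $\sL_s$, for $1\le s\le K-1$, has $x_j=(\rho-1)^{j-1}$ for $j\le s+1$, $y_j=0$ for $j\le s$, and $y_{s+1}=\frac{\rho}{\mu_s}\sum_{j\le s}\mu_jx_j$.
\end{itemize}
Also let $\sL_0=\sH_0$ have $x_1=y_1=1$. The remaining entries of $\sL_s$ and $\sH_s$ are given by
\begin{align}\label{rec}
x_{j+1}=(\rho-1)x_j+y_j,\qquad y_{j+1}=\rho x_j,\qquad j\ge s+1 .
\end{align}
Let $\bar D_\sep(r)$ and $\bar D(r)$ be the lower convex envelopes of the respective lists
\begin{align}
&\sS_0,\ \sS_1,\ \dots,\ \sS_{K-1},\ (1,0),\label{list1}\\
&\sS_0,\ \sL_{K-1},\ \dots,\ \sL_1,\ \sH_0,\ \sH_1,\ \dots,\ \sH_{K-1},\ (1,0).\label{list2}
\end{align}
Note that $\sS_0=(0,\sum_{i<K}\rho^{-i})$ and $\sS_{K-1}=\sH_{K-1}=(\frac1{\rho+1},\frac\rho{\rho+1})$. The curve $\bar D_\sep$ is the outer bound of \cite[Theorem~1]{WBU} with $N$ replaced by $\rho$.

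\begin{theorem}[Outer bound]\label{outer}
The cost $\bar D_\sep(r)$ is achievable by separate linear schemes, and $\bar D(r)$ is achievable by linear schemes.
\end{theorem}

Theorem~\ref{outer} is proved in Section~\ref{ach}. The next result makes no linearity assumption.

\begin{theorem}[Inner bound for separate prefetching]\label{inner}
Let $\xi_n$ be binomial with $n$ trials and success probability $1-1/\rho$. For every $k\in[K]$ and every integer $M\ge1$,
\begin{align}\label{innereq}
D^*_\sep(r)\ge\frac{2}{M(M+1)}\sum_{t=0}^{k-1}\mathbb E\big[(M-\xi_{k-1-t})(1-r)-tr\big]^+ ,
\end{align}
where the positive part is taken inside the expectation.
\end{theorem}

Theorem~\ref{inner} is proved in Section~\ref{convsep}. Setting $T=M=1$ and dropping the positive parts gives \cite[Theorem~2]{WBU}. Letting $M$ grow with $K$ closes the asymptotic gap.

\begin{corollary}[Optimal tradeoff for many messages]\label{large}
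Let $r\le\frac1{\rho+1}$, and suppose that $\lambda=1-\frac1\rho+\frac r{1-r}$ is positive. Then
\begin{align}\label{sandwich}
\frac{K(1-r)}{1+(K-1)\lambda}\le D^*_\sep(r)\le\bar D_\sep(r)\le\frac{1-r}{\lambda}=\frac{N(1-r)^2}{N-T+Tr}.
\end{align}
Hence $D^*_\sep(r)$ tends to the right side as $K\to\infty$. For $r\ge\frac1{\rho+1}$, we have $D^*_\sep(r)=1-r$. If $T<N$, then $\bar D_\sep(r)\le\big(1+\frac{T}{K(N-T)}\big)D^*_\sep(r)$ for all $r$.
\end{corollary}

In particular, for $T=1$ and a large library, no way of encoding individual messages improves on the uncoded scheme of \cite{WBU} by more than a vanishing amount.

\begin{corollary}[Exact cases]\label{exact}
If $K\le4$ or $T=N$, then $D^*_\sep(r)=\bar D_\sep(r)$ for all $r$.
\end{corollary}

For linear schemes there is no gap at any parameter value.

\begin{theorem}[Optimal linear tradeoff]\label{linear}
For all $K$, $N$, $T$ and $0\le r\le1$,
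\begin{align}
D^*_{\rm sep,lin}(r)=\bar D_\sep(r),\qquad D^*_{\rm lin}(r)=\bar D(r).
\end{align}
\end{theorem}

Theorem~\ref{linear} is proved in Section~\ref{convlin}. For $T=1$ and $K\le3$, it also follows from \cite{WBU} and, by viewing the cache as a database, from \cite{BU}. Our last statement limits what unrestricted schemes can gain over $\bar D$.

\begin{corollary}[Unrestricted prefetching]\label{free}
We have
\begin{align}
D^*(r)=\bar D(r)&=(1-Kr)\sum_{i=0}^{K-1}\rho^{-i}, && r\le\tfrac1{K(\rho+1)},\label{free1}\\
1-r\le D^*(r)\le\bar D(r)&\le1-r+\tfrac1{K\rho}, && r\ge\tfrac1{K\rho}.\label{free2}
\end{align}
Between these two ranges, $\bar D(r)-D^*(r)\le\rho^{1-K}/(\rho-1)$ if $T<N$.
\end{corollary}

The three corollaries are proved in Section~\ref{gap}.

\section{Achievability Proof}\label{ach}

We combine the rounds of \cite{SJ,WBU} with the random precoding and MDS-coded side information of \cite{SJT}. For $T=1$, the points $\sH_s$ arise from the scheme of \cite{BU} with the cache as the busiest database. In that scheme, a database that joins late uses single symbols and the preceding round. For $\sL_s$ we let the cache join late and use all earlier rounds.

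\subsection{Motivating Example: $K=3$, $N=2$, $T=1$}

Let $a_i,b_i,c_i$, $i\le9$, be privately permuted bits of the three messages, and let $\theta=1$. The following table achieves $\sH_1$.
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Cache & DB1 & DB2\\\hline
$a_1,\ b_1,\ c_1$ & $a_2+b_1,\ a_3+c_1$ & $a_4+b_1,\ a_5+c_1$\\
$a_8+b_2+c_2$ & $b_2+c_2$ & $b_3+c_3$\\
$a_9+b_3+c_3$ & $a_6+b_3+c_3$ & $a_7+b_2+c_2$\\\hline
\end{tabular}
\end{center}
The downloads are those of the scheme for $r=\frac17$ in \cite{WBU}. The two cached sums reuse the downloaded side information and yield two more desired bits. The cache is symmetric in the messages, so it can be filled before $\theta$ is known. We get $r=\frac5{27}$ and $D=\frac89$. The best uncoded cost at this ratio is $\frac{28}{27}$.

\subsection{Achievable Scheme for the Corner Points}

Scale $x$ and $y$ to integers and put $\eta_j=Nx_j+Ty_j$. Let each message consist of $T\ell$ elements of $\mathbb F_q$, where $q$ is a large power of two. A \emph{$J$-sum} is a sum of one linear form from each message indexed by $J$. For every nonempty $J\subseteq[K]$, each database will return $x_{|J|}$ $J$-sums, and the cache will hold $Ty_{|J|}$ of them. We first describe everything for a given $\theta$.

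\begin{enumerate}
\item \emph{Precoding.} Multiply the messages by independent uniformly random invertible matrices. We call the resulting entries symbols.
\item \emph{Side information.} For each nonempty $J\subseteq[K]\setminus\{\theta\}$, of size $j$, form $\eta_j$ \emph{basic} $J$-sums from unused symbols. Encode them with a sufficiently long MDS code of dimension $\eta_j$. Assign $x_j$ code coordinates to each database and $Ty_j$ to the cache, all distinct.
\item \emph{Desired symbols.} For each such $J$, assign $x_{j+1}$ new code coordinates to each database and $Ty_{j+1}$ to the cache, and add an unused symbol of $W_\theta$ to each. Also assign $x_1$ unused symbols of $W_\theta$ to each database and $Ty_1$ to the cache.
\end{enumerate}

When $s\ge2$, step 3 is modified for $j=s$, as follows.

For $\sS_s$ and $\sH_s$, the cache determines $T\mu_sx_{s+1}$ symbols of each undesired message. Each such message lies in $\mu_s$ of the sets $J$ of size $s$. Using each of these symbols once, form $Tx_{s+1}$ $J$-sums for each $J$, and encode them with an MDS code of length $Nx_{s+1}$. The databases use the coordinates of this code in step 3.

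For $\sL_s$, the $Ty_{s+1}$ $J$-sums used by the cache in step 3 are \emph{merged} sums, that is, linear combinations of all basic $J'$-sums with $J'\subseteq J$. We choose the coefficients so that, for each $k\ne\theta$, the $W_k$-parts of all merged sums with $k\in J$ are linearly independent.

To see that this is possible, consider the matrix whose rows are these merged sums and whose columns are the basic $J'$-sums with $k\in J'$ and $|J'|\le s$. It is square, since $Ty_{s+1}\mu_s=\sum_{j\le s}\mu_jNx_j$. Its entries are distinct indeterminates where $J'\subseteq J$, and zero elsewhere. Spread a unit weight evenly over the nonzero entries of each column. By symmetry all rows get the same weight, so the weights are doubly stochastic. By Birkhoff's theorem their support contains a permutation, and the determinant is a nonzero polynomial. For large $q$, all $K-1$ determinants can be made nonzero at once.

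\paragraph{Decodability:} Step 2 gives the user $\eta_j$ coordinates of each code, and hence all basic sums. These cancel all interference in step 3, which carries $\sum_j\binom{K-1}{j-1}\eta_j=T\ell$ distinct desired symbols. An undesired message supplies $\sum_j\mu_j\eta_j\le T\ell$ symbols, so there are enough of them.

\paragraph{Privacy:} Apart from the modified cases, the definitions give $T(x_j+x_{j+1})\le\eta_j$ and $T(y_j+y_{j+1})\le\eta_j$. Thus any $T$ databases see at most $\eta_j$ coordinates of each code, and so does the cache. In the first modified case, $T$ databases see $Tx_{s+1}$ coordinates of a code of that dimension, and see its symbols nowhere else. In the second, the cache sees the basic sums with $|J'|\le s$ only through the merged sums.

It follows that, for each message, the forms seen by any $T$ databases are linearly independent. After precoding they are a uniformly random tuple of independent forms, and the tuples of different messages are independent. The number of $J$-sums depends only on $|J|$. If the sums are listed in a fixed order of the sets $J$, the law of $Q_\cT$ therefore does not depend on $\theta$.

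By the same argument, the law of the cache coefficients does not depend on $\theta$. The user draws these coefficients first. Once $\theta$ is known, the user draws the precoders from their conditional law.

\paragraph{Download cost:} Counting sums gives \eqref{point}. The scheme is linear over $\mathbb F_q$, and hence over $\mathbb F_2$. It is separate for $\sS_s$, because $y_j=0$ for $j\ge2$.

\subsection{Non-Corner Points}

The point $(1,0)$ is achieved by caching everything. Splitting the messages and running independent schemes on the parts preserves privacy, linearity and separateness. This achieves both envelopes and proves Theorem~\ref{outer}.

\section{Converse Proof}

A \emph{view} is a deterministic function of $W_{1:K}$. Once $R$ is fixed, the cache and the answers are views. The function $A_\cT^{[k]}$ is determined by $Q_\cT^{[k]}$, so its law as a random function does not depend on $k$. This is our only use of privacy. We write $\avg_\cT$ for the average over sets of size $T$, and use Han's inequality \cite{Han} in the form
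\begin{align}\label{han}
\rho\avg_\cT H(A_\cT|V)\ge H(A_{1:N}|V).
\end{align}

Every scheme satisfies
\begin{align}\label{trivial}
D\ge1-r-o(1).
\end{align}
Indeed, \eqref{rel} gives $H(W_k|Z,R)\le DL+o(L)$, while $\sum_kI(W_k;Z|R)\le H(Z|R)\le KrL$.

\subsection{Arbitrary Schemes with Separate Prefetching}\label{convsep}

To a view $A$ we attach channels indexed by $m\ge0$ and $k\in[K]$, each of which takes a value of $W_k$ as its input. Channel $(0,k)$ has a constant output. For $m\ge1$, channel $(m,k)$ acts on an input $w$ as follows. It draws a fresh library $W'$ with $W'_k=w$ and the other messages independent and uniform. It then outputs
\begin{itemize}
\item the output of channel $(m-1,k)$ on $w$;
\item $A(W')$ and $W'_{k+1:K}$;
\item the output of channel $(m-1,l)$ on $W'_l$, for each $l<k$.
\end{itemize}
All these calls use independent randomness. Let $Y^A_{m,k}$ be the output of channel $(m,k)$ on the true $W_k$, with independent randomness for different $k$. Define
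\begin{align}
P^A_t(m)=\sum_{k=1}^tI(W_k;Y^A_{m,k}),\qquad 0\le t\le K.
\end{align}
For example, if $A$ is a sum of bits from different messages, then the outputs at level $m$ reveal the first $m$ of those bits.

We use the same auxiliary randomness for every view. By induction on $m$, if $A$ is a function of a view $B$, then $Y^A_{m,k}$ is a function of $Y^B_{m,k}$. In particular $P^A_t(m)\le P^B_t(m)$. We refer to these facts as \emph{monotonicity}.

\begin{lemma}[Decoding identity]\label{peel}
For every view $A$ and every $m\ge1$,
\begin{align}
H(A|Y^A_{m-1,1:t},W_{t+1:K})&=P^A_t(m)-P^A_t(m-1), && 0\le t\le K,\label{peel1}\\
H(A|Y^A_{m-1,1:t},W_{t+2:K})&\le P^A_{t+1}(m)-P^A_t(m-1), && 0\le t<K.\label{peel2}
\end{align}
\end{lemma}

\begin{Proof}
Write $Y_k=Y^A_{m-1,k}$. Since $A$ is a function of the messages, the chain rule gives
\begin{align}
H(A|Y_{1:t},W_{t+1:K})&=\sum_{k=1}^tI(A;W_k|Y_{1:t},W_{k+1:K})\\
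&=\sum_{k=1}^tI(A;W_k|Y_{1:k},W_{k+1:K})\label{p1}\\
&=\sum_{k=1}^tI(A,W_{k+1:K},Y_{1:k-1};W_k|Y_k).\label{p2}
\end{align}
Here \eqref{p1} holds because, given $W_{k+1:K}$, the outputs $Y_{k+1:t}$ are independent of $(W_{1:k},Y_{1:k})$. Step \eqref{p2} holds because $(W_{k+1:K},Y_{1:k-1})$ is independent of $(W_k,Y_k)$.

Given $W_k$, the tuple $(Y_k,A,W_{k+1:K},Y_{1:k-1})$ has the same law as $Y^A_{m,k}$. The $k$th term in \eqref{p2} is therefore $I(W_k;Y^A_{m,k})-I(W_k;Y^A_{m-1,k})$, which proves \eqref{peel1}. The left side of \eqref{peel2} exceeds that of \eqref{peel1} by
\begin{align}
I(A;W_{t+1}|Y_{1:t},W_{t+2:K})=I(A,W_{t+2:K},Y_{1:t};W_{t+1})\le I(W_{t+1};Y^A_{m,t+1}),
\end{align}
which proves \eqref{peel2}.
\end{Proof}

For a given scheme, put
\begin{align}
p_t(m)=\frac1L\,\mathbb E_R\avg_\cT P_t^{A_\cT^{[k]}}(m),\qquad F_t(M)=\sum_{m=1}^Mp_t(m),
\end{align}
with $F_t(M)=0$ for $M\le0$. By privacy, these numbers do not depend on $k$. By \eqref{peel1} we have $P_t^A(m)\le mH(A)$, so
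\begin{align}\label{top}
\rho\,p_t(m)\le mD .
\end{align}

The next lemma gains the desired message $M$ times, but pays for the cached part of each undesired message only once.

\begin{lemma}[Induction lemma]\label{ind}
For a separate scheme, $0\le t<K$, and any fixed integer $M$,
\begin{align}\label{indeq}
\rho F_{t+1}(M)\ge F_t(M)+(\rho-1)F_t(M-1)+[M(1-r)-tr]^+-o(1).
\end{align}
\end{lemma}

\begin{Proof}
The case $M\le0$ is trivial. Fix $R$, let $\theta=t+1$, and put
\begin{align}
B=(A_{1:N},Z),\qquad V_m=(Y^B_{m-1,1:t},W_{t+2:K}).
\end{align}
By \eqref{peel2}, monotonicity and \eqref{han},
\begin{align}\label{stepA}
\rho\avg_\cT\big[P^{A_\cT}_{t+1}(m)-P^{A_\cT}_t(m-1)\big]\ge\rho\avg_\cT H(A_\cT|V_m)\ge H(A_{1:N}|V_m).
\end{align}
Since $W_{t+1}$ is independent of $V_m$, applying \eqref{peel1} to $B$ gives
\begin{align}
H(B|V_m)&=I(B;W_{t+1}|V_m)+H(B|V_m,W_{t+1})\notag\\
&\ge I(B;W_{t+1})+P^B_t(m)-P^B_t(m-1).
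\end{align}
Also $H(B|V_m)\le H(A_{1:N}|V_m)+H(Z|V_m)$. Summing over $m$ and using monotonicity again, we get
\begin{align}\label{stepB}
\sum_{m=1}^MH(A_{1:N}|V_m)\ge M\,I(B;W_{t+1})+\avg_\cT P^{A_\cT}_t(M)-\sum_{m=1}^MH(Z|V_m).
\end{align}
Both \eqref{stepA} and \eqref{stepB} hold for any cache.

Now we use separateness. Each $V_m$ determines $Z_{t+2:K}$. For $m\ge2$ and $k\le t$, the output $Y^B_{m-1,k}$ contains $B(W')$ for a library with $W'_k=W_k$, so it determines $Z_k$. Therefore
\begin{align}
\sum_{m=1}^MH(Z|V_m)\le MH(Z_{t+1})+\sum_{k\le t}H(Z_k).
\end{align}
Combine this with \eqref{stepA} and \eqref{stepB}, average over $R$, and use \eqref{rel}. The result is
\begin{align}
\rho\,[F_{t+1}(M)-F_t(M-1)]\ge p_t(M)+M(1-r)-tr-o(1).
\end{align}
The same argument with $Z$ omitted, and with $I(B;W_{t+1})\ge0$ in place of \eqref{rel}, shows that the left side is at least $p_t(M)$. Since $p_t(M)=F_t(M)-F_t(M-1)$, the lemma follows.
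\end{Proof}

After division by $\rho$, the first two terms on the right of \eqref{indeq} equal $\mathbb EF_t(M-\xi_1)$. Iterating from $F_0=0$ gives
\begin{align}\label{iter}
\rho F_k(M)\ge\sum_{t=0}^{k-1}\mathbb E\big[(M-\xi_{k-1-t})(1-r)-tr\big]^+-o(1).
\end{align}
By \eqref{top}, the left side is at most $\binom{M+1}2D$. This proves Theorem~\ref{inner}.

\subsection{Linear Schemes}\label{convlin}

We identify a linear view with the space $A$ of linear forms that it determines, so that $H(A)=\dim A$. A form is written $v=(v_1,\dots,v_K)$, where $v_k$ acts on $W_k$. We extend scalars to a finite field containing distinct elements $z_1,\dots,z_K$, which changes no dimensions. Let $A[z]$ denote the polynomials with coefficients in $A$, and define
\begin{align}
\cM^A(m)&=\{v\in A[z]:\ \deg v<m,\ \ v_l(z_l)=0\text{ for all }l\in[K]\},\\
\Pi^A(m)&=m\dim A-\dim\cM^A(m).
\end{align}
Define $\cM^A_{-k}(m)$ and $\Pi^A_{-k}(m)$ in the same way, omitting the condition for $l=k$. Each $\Pi$ is the rank of the defining conditions on polynomials of degree less than $m$, so it is nondecreasing in $A$. Finally, put
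\begin{align}
\Gamma^A_k(m)=\Pi^A(m)-\Pi^A_{-k}(m-1),\qquad E^A_k(m)=\{v(z_k):v\in\cM^A(m)\}.
\end{align}
The kernel of evaluation at $z_k$ on $\cM^A(m)$ is $(z-z_k)\cM^A_{-k}(m-1)$. Hence
\begin{align}\label{gamma}
\Gamma^A_k(m)=\dim A-\dim E^A_k(m).
\end{align}

A general linear view need not split into $J$-sums on independent symbols. The next lemma supplies integers that take the place of the sizes $|J|$.

\begin{lemma}[Degree profile]\label{profile}
For a linear view $A$ of dimension $d$, there are integers $j_1,\dots,j_d\in[K]$ such that, for all $m\ge1$,
\begin{align}\label{prof}
\Pi^A(m)=\sum_i\min(j_i,m),\qquad
\frac1K\sum_{k=1}^K\Gamma^A_k(m)\le\#\{i:j_i\ge m\}+\frac1K\sum_{i:\,j_i<m}j_i .
\end{align}
If $A$ is spanned by forms that each involve one message, then all $j_i=1$.
\end{lemma}

\begin{Proof}
Let $C_j\subseteq A$ consist of the coefficients of $z^j$ in the members of $\cM^A(j+1)$. Then $C_0=0$, and multiplication by $z$ shows $C_j\subseteq C_{j+1}$. Multiplying constant forms by $\prod_l(z-z_l)$ shows $C_K=A$. If $v$ involves only $W_k$, then $(z-z_k)v\in\cM^A(2)$, so $v\in C_1$.

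Choose a basis of $A$ adapted to this chain, and let the $i$th basis vector first appear in $C_{j_i}$. Then $\dim\cM^A(m)=\sum_{j<m}\dim C_j=\sum_i(m-j_i)^+$. This gives the formula for $\Pi^A$, and the last claim is clear.

Let $n=\#\{i:j_i<m\}$. For each $i$ counted here, choose a member of $\cM^A(m)$ of degree $j_i$ whose leading coefficient is the $i$th basis vector. Take these as the rows of a polynomial matrix. The leading coefficients are independent, so some $n\times n$ minor is a nonzero polynomial of degree $\sum_{j_i<m}j_i$. At $z_k$ the matrix has rank at most $\dim E^A_k(m)$. Constant row operations then make at least $n-\dim E^A_k(m)$ rows divisible by $z-z_k$. Counting the zeros of the minor with multiplicity gives
\begin{align}
\sum_k\big(n-\dim E^A_k(m)\big)\le\sum_{i:\,j_i<m}j_i .
\end{align}
Together with \eqref{gamma}, this is the inequality in \eqref{prof}.
\end{Proof}

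Let $X_j$ be the number of $i$ with $j_i=j$. For $0\le j\le K-1$, put
\begin{align}\label{ab}
\alpha_j=\frac{K-j}KX_j,\qquad\beta_j=\frac{j+1}KX_{j+1},\qquad f_M(j)=\min(j,M),
\end{align}
and write $\langle\alpha,f\rangle=\sum_j\alpha_jf(j)$. Lemma~\ref{profile} yields
\begin{align}
\frac1K\sum_k\sum_{m=1}^M\Gamma^A_k(m)&\le\langle\alpha,f_M\rangle+M\langle\beta,1\rangle,\label{c1}\\
\frac1K\sum_k\Pi^A_{-k}(M)&\ge\langle\alpha+\beta,f_M\rangle.\label{c2}
\end{align}
For \eqref{c1}, sum \eqref{prof} over $m$; an index $j$ contributes $\min(j,M)+\frac jK(M-j)^+$. For \eqref{c2}, use $\Pi^A_{-k}(M)=\Pi^A(M+1)-\Gamma^A_k(M+1)$; an index $j$ contributes $j-\frac jK$ if $j\le M$, and $M$ otherwise.

For a linear scheme, let $X^1_j$ be the average of $X_j/L$ for the view $A_\cT$, over $R$ and $\cT$. Let $X^0_j$ be the corresponding average for $Z$. Define $\alpha^i,\beta^i$ from $X^i$ by \eqref{ab}. Then
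\begin{align}\label{budget}
\rho\sum_jX^1_j\le D,\qquad\sum_jX^0_j\le Kr .
\end{align}
Let $\varepsilon L$ bound the left side of \eqref{rel} for all $k$, where $\varepsilon\to0$. Put $\Delta=\langle\rho\beta^1+\beta^0,1\rangle-1+\varepsilon$.

\begin{lemma}[Interference constraints]\label{lp}
We have $\Delta\ge0$, and for $i\in\{0,1\}$ and all $M\ge1$,
\begin{align}\label{lpeq}
\langle\alpha^i+\beta^i,f_M\rangle\le\langle\rho\alpha^1+\alpha^0,f_M\rangle+M\Delta .
\end{align}
\end{lemma}

\begin{Proof}
Fix $R$ and $\theta=k$, and let $B=Z+\sum_nA_n$. For $A\subseteq B$ we have $E^A_k(m)\subseteq A\cap E^B_k(m)$. By \eqref{gamma}, $\Gamma^A_k(m)$ is thus at least the dimension of the image of $A$ in $B/E^B_k(m)$. Dimensions of spaces of forms are entropies, so \eqref{han} applies to these images and gives
\begin{align}\label{l1}
\rho\avg_\cT\Gamma^{A_\cT}_k(m)+\Gamma^Z_k(m)\ge\Gamma^B_k(m).
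\end{align}
Next, $\Pi^B(m)-\Pi^B_{-k}(m)$ is the rank of the map $v\mapsto v_k(z_k)$ on $\cM^B_{-k}(m)$. That space contains, as constants, all forms of $B$ that involve only $W_k$. These have dimension $I(B;W_k)$, and the map is injective on them. Hence
\begin{align}\label{l2}
\Gamma^B_k(m)\ge I(B;W_k)+\Pi^B_{-k}(m)-\Pi^B_{-k}(m-1).
\end{align}
Combine \eqref{l1} and \eqref{l2} and sum over $m\le M$. The right side becomes $MI(B;W_k)+\Pi^B_{-k}(M)$, and $\Pi^B_{-k}(M)$ is at least each of $\avg_\cT\Pi^{A_\cT}_{-k}(M)$ and $\Pi^Z_{-k}(M)$.

Now average over $R$ and $k$. The laws of $A_\cT^{[k]}$ and $Z$ do not depend on $k$, so \eqref{c1} and \eqref{c2} apply and give \eqref{lpeq}. Letting $M\to\infty$ with $L$ fixed gives $\Delta\ge0$.
\end{Proof}

It remains to combine these constraints. Call a sequence \emph{regular} if it is nonnegative, nonincreasing and convex. Sums and products of regular sequences are regular. Let $u_0,u_1$ be regular on $\{0,\dots,K\}$ and zero at $K-1$ and $K$. Put
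\begin{align}
\omega_i&=u_i(0)-u_i,\qquad\Lambda=1+\rho u_1(0)+u_0(0),\qquad\sigma_i=\Lambda-u_i(0)\ge1,\\
\Phi_1(j)&=(K-j)\big(1+(\rho-1)u_1(j)+u_0(j)\big)-ju_1(j-1),\\
\Phi_0(j)&=(K-j)\big(1+\rho u_1(j)\big)-ju_0(j-1).
\end{align}
By concavity, $\omega_i$ is a nonnegative combination of $f_1,\dots,f_{K-1}$. So \eqref{lpeq} holds with $\omega_i$ in place of $f_M$ and $u_i(0)$ in place of $M$. Add $\rho$ times this inequality for $i=1$, the inequality for $i=0$, and $0\le\Delta$. Collecting the coefficient of each $X^i_j$ gives
\begin{align}\label{dual}
\Lambda(1-\varepsilon)\le\rho\sum_jX^1_j\Big(\sigma_1-\frac{\Phi_1(j)}K\Big)+\sum_jX^0_j\Big(\sigma_0-\frac{\Phi_0(j)}K\Big).
\end{align}
If $\Phi_0,\Phi_1\ge0$, then by \eqref{budget} every pair $(r,D)$ achievable by linear schemes satisfies
\begin{align}\label{line}
\sigma_1D+\sigma_0Kr\ge\Lambda .
\end{align}

To find the corner points on this line, substitute $X^1_j=\binom Kjx_j/\ell$, $X^0_j=\binom Kjy_j/\ell$ and $\varepsilon=0$. Then $\Delta=0$ and \eqref{budget} holds with equality. For $1\le j\le K-1$, the $j$th entry of $\alpha^i+\beta^i-\rho\alpha^1-\alpha^0$ is $\binom{K-1}je^i_j/\ell$, where
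\begin{align}
e^1_j=x_{j+1}-(\rho-1)x_j-y_j,\qquad e^0_j=y_{j+1}-\rho x_j .
\end{align}
Thus \eqref{dual} is an equality if
\begin{align}\label{slack1}
\sum_j\binom{K-1}j\omega_i(j)e^i_j=0,\qquad i=0,1,
\end{align}
and \eqref{line} is an equality if, in addition,
\begin{align}\label{slack2}
x_j\Phi_1(j)=y_j\Phi_0(j)=0\quad\text{for all }j.
\end{align}
By construction, $e^0=0$ for $\sH_s$ and $e^1=0$ for $\sL_s$. The sequence $e^1$ for $\sS_s$ and $\sH_s$, and the sequence $e^0$ for $\sL_s$, vanish for $j>s$ and satisfy $\sum_j\mu_je_j=0$. Since $j\binom{K-1}j=(K-1)\mu_j$, they satisfy \eqref{slack1} whenever $\omega_i$ is linear on $\{0,\dots,s\}$.

\begin{lemma}[Multipliers]\label{mult}
Let $\nu\ge1$ and $0\le s\le K-2$. There is a regular sequence $w$, zero at $K-1$ and $K$ and affine on $\{0,\dots,s+1\}$, such that
\begin{align}
g(j)=\frac{K-j}j\big(1+(\nu-1)w(j)\big)-w(j-1),\qquad1\le j\le K,
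\end{align}
is regular and vanishes for $j\ge s+1$.
\end{lemma}

\begin{Proof}
The sequences $\pi_i(j)=\prod_{l=1}^i\big(\frac K{j+l}-1\big)^+$ are regular. For $j\ge s$ put $w(j)=\sum_{i\ge1}(\nu-1)^{i-1}\pi_i(j)$. Since $\pi_i(j-1)=\frac{K-j}j\pi_{i-1}(j)$, we get $g(j)=0$ for $j\ge s+1$. Extend $w$ to $j<s$ along the line through its values at $s$ and $s+1$, which preserves regularity. On $\{1,\dots,s+2\}$, the sequence $g$ is a convex sequence minus an affine one, and it vanishes at the last two points. It is therefore regular.
\end{Proof}

We apply Lemma~\ref{mult} in four ways.
\begin{enumerate}
\item \emph{From $\sS_s$ to $\sS_{s+1}$, for separate schemes.} Take $\nu=\rho$, $u_1=w$ and $u_0=0$. Then $\Phi_1(j)=jg(j)\ge0$. By Lemma~\ref{profile}, $X^0_j=0$ for $j\ge2$. Also $\Phi_0(1)\le K\sigma_0$, so \eqref{dual} and \eqref{budget} give
\begin{align}
\sigma_1D+\big(K\sigma_0-\Phi_0(1)\big)r\ge\Lambda .
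\end{align}
Both points satisfy \eqref{slack1} and have $x_j=0$ for $j\le s$, so both give equality.

\item \emph{From $\sS_0$ to $\sL_{K-1}$.} Make the same choice with $s=0$. Then $\Phi_1=0$, $\Phi_0\ge0$ and $\Phi_0(K)=0$. Both points have $e^1=0$ and $y_j=0$ for $j<K$, so \eqref{slack1} and \eqref{slack2} hold.

\item \emph{From $\sL_{s+1}$ to $\sL_s$.} Take $\nu=\rho+1$, $u_0=w$ and $u_1=w+h$, where
\begin{align}
h(j)=\sum_{i\ge0}(\rho-1)^i\pi_i(j)\,g(j+i+1)
\end{align}
and $g$ is extended by zero. Then $h$ is regular, vanishes for $j\ge s$, and satisfies $h(j-1)=g(j)+(\rho-1)\frac{K-j}jh(j)$. It follows that $\Phi_1=0$ and $\Phi_0(j)=jg(j)+\rho(K-j)h(j)$. The latter is nonnegative and vanishes for $j\ge s+1$. Both points have $y_j=0$ for $j\le s$, and $\omega_0$ is linear up to $s+1$. So \eqref{slack1} and \eqref{slack2} hold.

\item \emph{From $\sH_s$ to $\sH_{s+1}$.} Take $\nu=\rho+1$ and $u_1=w$. Let $u_0$ equal $w$, except that $u_0(0)=w(0)+g(1)$. Then $\Phi_1(j)=jg(j)$ for all $j$, $\Phi_0(1)=0$, and $\Phi_0(j)=jg(j)$ for $j\ge2$. Both points have $x_j=0$ for $j\le s$ and $y_j=0$ for $2\le j\le s$, and $\omega_1$ is linear up to $s+1$. So \eqref{slack1} and \eqref{slack2} hold.
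\end{enumerate}

The last two points of each list lie on the line \eqref{trivial}. Hence any two consecutive points of \eqref{list1} or \eqref{list2} lie on a line that lower bounds the cost in the corresponding class. Each list runs from $r=0$ to $r=1$, so every $r$ lies between two consecutive points. With Theorem~\ref{outer}, this proves Theorem~\ref{linear}.

\section{Further Examples}

\subsection{$K=4$ Messages, $N=2$ Databases}

Let $T=1$. The optimal linear tradeoff has the corner points
\begin{align}
\big(0,\tfrac{15}8\big),\ \big(\tfrac1{12},\tfrac54\big),\ \big(\tfrac7{66},\tfrac{12}{11}\big),\ \big(\tfrac{13}{108},1\big),\ \big(\tfrac7{54},\tfrac{26}{27}\big),\ \big(\tfrac5{24},\tfrac56\big),\ \big(\tfrac13,\tfrac23\big),\ (1,0).
\end{align}
The point $\sH_0$ lies on the segment from $\sL_1$ to $\sH_1$. A unit download cost is reached at $r=\frac{13}{108}$. By Corollary~\ref{exact}, every separate scheme needs $r\ge\frac15$ for this cost.

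\subsection{Many Messages, $N=2$ Databases}

Let $T=1$ and $r=\frac1{15}$, where the gap in \cite{WBU} is largest. The inner bound given there is $\frac{22}{15}\approx1.467$ for all $K\ge4$. Corollary~\ref{large} gives $1.621\le D^*_\sep\le1.634$ for $K=100$, and the limit is $\frac{49}{30}=\frac{22}{15}+\frac16$.

\section{Gap Analysis}\label{gap}

\begin{Proof}[Proof of Corollary~\ref{large}]
Take $k=K$ in \eqref{innereq} and drop the positive parts. With $\zeta=1+(K-1)\lambda$, this gives
\begin{align}\label{simple}
D^*_\sep(r)\ge K(1-r)\frac{2M+1-\zeta}{M(M+1)} .
\end{align}
For $M=\lfloor\zeta\rfloor$ the fraction is at least $1/\zeta$, because $(\zeta-M)(M+1-\zeta)\ge0$. This is the lower bound in \eqref{sandwich}.

For the upper bound, take a nonnegative combination $(x,y)$ of consecutive sequences $\sS_s$, $\sS_{s+1}$ with $\ell=1$ and $y_1=r$, and let $D$ be its cost. For $0\le j\le K-1$ put $a_j=\rho\binom{K-1}jx_j$ and $b_j=\rho\binom{K-1}jx_{j+1}$, where $x_0=0$. Then
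\begin{align}
\sum_jb_j=1-r,\qquad\sum_j(a_j+b_j)=D,\qquad\sum_jj(a_j+b_j)=(K-1)(1-r),
\end{align}
the last because $ja_j=(K-j)b_{j-1}$. The sequence $d=b-(\rho-1)a$ is nonnegative, is supported on $\{s,s+1\}$, and has $\sum_jjd_j=\rho(K-1)r$. Solving for the first moments gives
\begin{align}
\sum_jja_j=(K-1)(1-r)(1-\lambda),\qquad\sum_jjb_j=(K-1)(1-r)\lambda .
\end{align}
Now $a$ is supported on $j\ge s+1$, and $d$ on $j\le s+1$. If $a\ne0$, the mean index under $a$ is therefore at least the mean index under $b$, which is $(K-1)\lambda$. Hence $\sum_ja_j\le(1-r)(1-\lambda)/\lambda$, and this also holds if $a=0$. So $D\le(1-r)/\lambda$.

The ratio of the two ends of \eqref{sandwich} is $1+\frac{1-\lambda}{K\lambda}$, which is at most $1+\frac1{K(\rho-1)}$ if $\rho>1$. For $r\ge\frac1{\rho+1}$, the last segment of \eqref{list1} meets \eqref{trivial}.
\end{Proof}

\begin{Proof}[Proof of Corollary~\ref{exact}]
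The last segment is always covered by \eqref{trivial}. If $\rho=1$, then $\sS_s$ has $\zeta=s+1$ and $D=K(1-r)/(s+1)$. The bound \eqref{simple} is affine in $r$, and for $M=s+1$ it passes through $\sS_s$ and $\sS_{s+1}$. This settles $T=N$.

Now let $K\le4$. Take $M=1$ in \eqref{innereq} and drop the positive parts. The line for $k=K$ passes through $\sS_0$ and $\sS_1$, and the line for $k=2$ passes through $\sS_{K-2}$ and $\sS_{K-1}$. For integer $\rho\ge2$ this is \cite[Corollary~2]{WBU}. These are identities of rational functions of $\rho$, so they hold for all $\rho\ge1$.

Only the segment from $\sS_1$ to $\sS_2$ for $K=4$ remains. Apply \eqref{stepB} with $t=3$ and $M=2$, and bound its left side by twice the download. Up to $o(1)$ terms, this gives $p_3(2)\le2D-2(1-r)+3r$. Also $\rho p_3(1)\le D$ by \eqref{top}, and $\rho F_3(2)\ge(3+3/\rho)(1-r)-3r$ by \eqref{iter}. Together,
\begin{align}
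(1+2\rho)D\ge\Big(2\rho+3+\frac3\rho\Big)(1-r)-3(\rho+1)r .
\end{align}
The triple $(r,1-r,D)$ is proportional to $(1,\rho^3+\rho^2+\rho,\rho^3+2\rho^2+3\rho)$ at $\sS_1$, and to $(2,\rho^2+2\rho,\rho^2+3\rho)$ at $\sS_2$. Both give equality.
\end{Proof}

\begin{Proof}[Proof of Corollary~\ref{free}]
For any cache, \eqref{stepA} and \eqref{stepB} with $M=1$ give $\rho p_{t+1}(1)\ge p_t(1)+1-Kr-o(1)$. Iterating and using \eqref{top},
\begin{align}\label{anycache}
D^*(r)\ge(1-Kr)\sum_{i=0}^{K-1}\rho^{-i}.
\end{align}
For $T=1$ this is also an instance of \cite[Theorem~1]{BU}. The point $\sL_{K-1}$ has the same $x$ as $\sS_0$, with $y_K=\rho^{K-1}$ and $\ell=\rho^K+\rho^{K-1}$. So it has $r=\frac1{K(\rho+1)}$ and meets \eqref{anycache}, as does $\sS_0$. This proves \eqref{free1}.

For $\sH_s$ we have $y_{j+1}=\rho x_j$ for all $j\ge1$, so \eqref{point} gives $D=1-y_1/\ell$. Moreover $y_j+y_{j+1}=x_j+x_{j+1}$ for $j\ge s+1$, and hence
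\begin{align}
\sum_{j\ge2}\binom Kjy_j\le\sum_{j\ge s+1}\binom{K-1}j(y_j+y_{j+1})\le\sum_j\binom Kjx_j\le\frac\ell\rho .
\end{align}
Thus every $\sH_s$ satisfies $D\le1-r+\frac1{K\rho}$. Since $\sH_0$ has $Kr=D/\rho\le1/\rho$, convexity and \eqref{trivial} give \eqref{free2}.

Finally, let $\rho>1$. We have $\bar D(0)\le\frac\rho{\rho-1}$ and $\bar D(\frac1{K\rho})\le1$. By convexity, $\bar D(r)\le\frac\rho{\rho-1}(1-Kr)$ for $r\le\frac1{K\rho}$. This exceeds \eqref{anycache} by at most $\rho^{1-K}/(\rho-1)$.
\end{Proof}

\section{Conclusion}

We studied PIR from colluding databases with a hidden cache that may be coded. When each message is cached separately, by any function and with any answers, we found the optimal cost as $K\to\infty$, for $K\le4$, and for $T=N$. For linear schemes we found the whole tradeoff, both for separate caches and for caches that code across messages.

We have not shown that linear schemes are always optimal. For $K\ge5$ and $T<N$, our results leave open whether $D^*_\sep=\bar D_\sep$ at every $r$. They also leave open whether $D^*=\bar D$ in general. Corollaries~\ref{large} and~\ref{free} show that, for fixed $T<N$, any gain from nonlinear schemes is $O(1/K)$ uniformly in $r$.

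\begin{thebibliography}{99}
\bibitem{Chor} B.~Chor, E.~Kushilevitz, O.~Goldreich, and M.~Sudan. Private information retrieval. \emph{J. ACM}, 45(6), 1998.
\bibitem{SJ} H.~Sun and S.~A. Jafar. The capacity of private information retrieval. \emph{IEEE Trans. Inf. Theory}, 63(7), 2017.
\bibitem{SJT} H.~Sun and S.~A. Jafar. The capacity of robust private information retrieval with colluding databases. arXiv:1605.00635.
\bibitem{Tandon} R.~Tandon. The capacity of cache aided private information retrieval. arXiv:1706.07035.
\bibitem{Kadhe} S.~Kadhe, B.~Garcia, A.~Heidarzadeh, S.~El Rouayheb, and A.~Sprintson. Private information retrieval with side information. arXiv:1709.00112.
\bibitem{WBU} Y.-P. Wei, K.~Banawan, and S.~Ulukus. Fundamental limits of cache-aided private information retrieval with unknown and uncoded prefetching. arXiv:1709.01056.
\bibitem{WBU2} Y.-P. Wei, K.~Banawan, and S.~Ulukus. Cache-aided private information retrieval with partially known uncoded prefetching: Fundamental limits. arXiv:1712.07021.
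\bibitem{Seo} H.~Seo et al. Fundamental limits of private information retrieval with unknown cache prefetching. \emph{IEEE Trans. Commun.}, 2021.
\bibitem{CK} H.~Corrigan-Gibbs and D.~Kogan. Private information retrieval with sublinear online time. In \emph{EUROCRYPT}, 2020.
\bibitem{BU} K.~Banawan and S.~Ulukus. Asymmetry hurts: Private information retrieval under asymmetric traffic constraints. arXiv:1801.03079.
\bibitem{ZY} Z.~Zhang and R.~W. Yeung. On characterization of entropy function via information inequalities. \emph{IEEE Trans. Inf. Theory}, 44(4), 1998.
\bibitem{Forney} G.~D. Forney, Jr. Minimal bases of rational vector spaces, with applications to multivariable linear systems. \emph{SIAM J. Control}, 13(3), 1975.
\bibitem{GK} V.~Guruswami and S.~Kopparty. Explicit subspace designs. \emph{Combinatorica}, 36(2), 2016.
\bibitem{Han} T.~S. Han. Nonnegative entropy measures of multivariate symmetric correlations. \emph{Information and Control}, 36(2), 1978.
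\end{thebibliography}

\end{document}
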